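\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\,d\nu\,dx}
\title{Dynamic Brittle Fracture as an Unconditional Small Horizon Limit of Peridynamics, and a Bound on the Crack Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study peridynamic evolutions with softening bonds as the horizon tends to zero. Lipton proved, under four hypotheses on the unknown solutions, that their limits have bounded Griffith energy, obey an energy inequality and solve the wave equation. We obtain these conclusions with none of the hypotheses, for scalar and vector displacements in every dimension $d\geq2$. The convergence is uniform in time in $L^p$ for every $p<2$. We show that three of the hypotheses can fail, which refutes a conjecture made in that work. We then prove that the limit is causal. The energy inequality holds on every backward wave cone. On a cone that carries a classical elastic wave with the given data, the evolutions converge to that wave at an explicit rate, whatever fracture occurs outside. In particular no limit crack spreads into smoothly loaded material faster than the largest elastic wave speed.
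\end{abstract}

\section{Introduction}

In the peridynamic theory of Silling \cite{Silling}, material points interact through bonds shorter than a horizon $\ep$, and a crack is a place where the bonds have softened. Lipton \cite{L14} connected this theory with brittle fracture for antiplane shear in the plane. He showed that the evolutions have limits as $\ep\to0$ which have bounded bulk and surface energy, satisfy an energy inequality and solve the wave equation. His argument rests on four hypotheses about the solutions. The first is a uniform bound on the displacements. The other three, which he conjectured to be true, concern the limit crack and the location of the softened bonds.

Here we remove all four hypotheses and show that three of them are false in general. We also address a question that the wave equation and the global energy inequality do not answer: where can the limit crack be at time $t$? Forces act at a distance when $\ep>0$, and a loaded body stores energy ahead of a crack, so a speed limit is not evident. We prove that the largest elastic wave speed is such a limit.

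Let $D\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain, and let $H$ be the unit ball centered at the origin. For $0<\ep\leq1$, the bond $(x,\xi)\in\R^d\times H$ joins $x$ to $x+\ep\xi$. Its length is $s=\ep|\xi|$ and its direction is $e=\xi/|\xi|$. Displacements lie in the space $L^2_0(D)$ of functions in $L^2(\R^d;\R^m)$ that vanish outside $D$. The strain of a bond is
\begin{equation}
\cS^\ep u(x,\xi)=\frac{a\cdot(u(x+\ep\xi)-u(x))}{\ep|\xi|}.
\end{equation}
In the \emph{antiplane model} of \cite{L14} we have $m=1$ and $a=1$. In the \emph{vector model} of \cite{L16} we have $m=d$ and $a=e$. We treat both at once.

The influence function $J\geq0$ on $[0,1]$ is bounded, measurable and not zero almost everywhere. The potential $f$ is smooth and concave on $[0,\infty)$, with
\[
f(0)=0,\qquad \kappa:=f'(0)>0,\qquad f_\infty:=\lim_{q\to\infty}f(q)\in(0,\infty).
\]
We suppose that $\Psi(r)=f(r^2)$ has a bounded second derivative, as is used for the existence theory in \cite{L14}. Put
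\[
F_s(Z)=\frac{f(sZ^2)}{s},\qquad d\nu=|\xi|J(|\xi|)\,d\xi .
\]
Double integrals are taken over $\R^d\times H$. The strain energy is
\begin{equation}
PD^\ep(u)=\iint F_s(\cS^\ep u)\dd .
\end{equation}
For a density $\rho>0$ and a body force $b$, the equation of motion in $D$ is
\begin{equation}\label{motion}
\rho u^\ep_{tt}=\cL^\ep u^\ep+b,\qquad
\cL^\ep u(x)=\int_H a\,\frac{F_s'(\cS^\ep u(x,\xi))-F_s'(\cS^\ep u(x-\ep\xi,\xi))}{s}\,d\nu .
\end{equation}
For $d=2$ and $m=1$ this is the equation studied in \cite{L14}.

Our proofs are based on chains of collinear bonds. Few chains of small macroscopic length contain a broken bond. This fact gives compactness and identifies the limit stress, with no information on where the broken bonds lie. It also bounds the work done by a smooth stress on the opening of an arbitrary crack. That bound (Lemma \ref{opening}) lets us localize a relative energy estimate to the exact wave cone, although the energy is bounded and not convex. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

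One feature of \cite{L14} is not recovered unconditionally. Our convergence is strong in $L^p$ for $p<2$ and weak in $L^2$. It is strong in $L^2$ under the first hypothesis of \cite{L14}. We do not know whether it is always strong in $L^2$; see Remark \ref{endpoint}.

The closest earlier work, besides \cite{L14}, is its extension to the vector model \cite{L16}, which also makes hypotheses on the solutions. Lipton and Jha \cite{LJ} identify the limit boundary value problem when the softened bonds are assumed to follow a straight crack. A related result for a model with damage is in \cite{LB}. Convergence to elasticity is studied for linear models or smooth fields in \cite{EW,SL}, and for regular solutions of the nonlinear model in \cite{JL}. Limiting crack speeds in the classical theory are discussed in \cite{Freund}.

The $\Gamma$-convergence of energies of this type is due to Gobbino \cite{Gob} and Gobbino and Mora \cite{GM}. For symmetric gradients, $\Gamma$-convergence and compactness in measure are due to Almi, Davoli, Kubin and Tasso \cite{ADKT}. Lemma \ref{gamma} and Lemma \ref{compact}(i) are versions of these static results, proved here in the form we need. We also use the slicing theorem of Chambolle and Crismale \cite{CC}. The relative energy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}.

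\section{Peridynamic evolution and fracture energy}

We first describe the initial data and the constants of the limit material. Then we record the energy bound for \eqref{motion}.

\subsection{Initial conditions and material constants}

The limit displacements belong to $GSBV$ in the antiplane model and to $GSBD$ in the vector model; see \cite{AFP,DM}. We write $\cE u$ for the approximate gradient in the first case and for the approximate symmetric gradient in the second. The jump set is $K_u$. The elastic energy density, the stress and the toughness are
\begin{gather*}
W(\cE)=\kappa\int_H(a\cdot\cE e)^2\,d\nu,\qquad
\sigma(\cE)=2\kappa\int_H(a\cdot\cE e)\,a\otimes e\,d\nu,\\
\mathcal G_c=f_\infty\int_H|e\cdot\bn|\,d\nu ,
\end{gather*}
where $\bn$ is any unit vector. The largest speed $c$ of plane elastic waves is given by
\begin{equation}\label{speed}
c^2=\frac{2\kappa}{\rho}\max_{|z|=|\bn|=1}\int_H(a\cdot z)^2(e\cdot\bn)^2\,d\nu .
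\end{equation}
In the antiplane model $W=\mu|\nabla u|^2$, $\sigma=2\mu\nabla u$ and $c^2=2\mu/\rho$, where $\mu=\kappa\nu(H)/d$. In the vector model both Lam\'e moduli equal $2\kappa\nu(H)/(d(d+2))$, and $c$ is the speed of pressure waves.

For a weight $\varphi\geq0$ set
\begin{equation}
LEFM(u;\varphi)=\int\varphi\,W(\cE u)\,dx+\mathcal G_c\int_{K_u}\varphi\,d\Hd ,
\end{equation}
and let $LEFM(u)=LEFM(u;1)$. We say that $u\in L^2_0(D)$ has \emph{finite energy} if it belongs to $GSBV(\R^d)$, respectively $GSBD(\R^d)$, and $LEFM(u)<\infty$. Throughout, the data satisfy only
\begin{equation}\label{data}
u_0\text{ has finite energy},\qquad v_0\in L^2_0(D),\qquad b\in L^1(0,T;L^2_0(D)).
\end{equation}
This class contains the data of \cite{L14}.

Two conventions differ from the arXiv version of \cite{L14}. We count jumps on $\partial D$ as part of $K_u$, since the body can tear away from its support. Also, for $d=2$ our toughness is $4f_\infty\int_0^1r^2J\,dr$, where that version has the factor $2\pi$. The factor $4=\int_0^{2\pi}|\cos\theta|\,d\theta$ is the one given by Lemma \ref{gamma}.

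\subsection{Existence and energy balance}

Since $d\geq2$, we have $\int_H|\xi|^{-2}d\nu<\infty$. So $\cS^\ep$ is bounded from $L^2_0(D)$ to $L^2(d\nu\,dx)$, and \eqref{motion} is equivalent to
\begin{equation}\label{weak}
\rho\int u^\ep_{tt}\cdot z\,dx+\iint F_s'(\cS^\ep u^\ep)\,\cS^\ep z\dd=\int b\cdot z\,dx,\qquad z\in L^2_0(D).
\end{equation}
As $F_s''$ is bounded, this is a globally Lipschitz differential equation in $L^2_0(D)$. It has a unique solution $u^\ep\in W^{2,1}(0,T;L^2_0(D))$ with $u^\ep(0)=u_0$ and $u^\ep_t(0)=v_0$. For fixed $\ep$ the solution depends continuously on the data in $L^2$.

The choice $z=u^\ep_t$ gives the energy balance
\[
\frac{d}{dt}\Big(\frac\rho2\|u^\ep_t\|_{L^2}^2+PD^\ep(u^\ep)\Big)=\int b\cdot u^\ep_t\,dx .
\]
Lemma \ref{gamma}(i) gives $PD^\ep(u_0)\leq LEFM(u_0)$. Hence
\begin{equation}\label{bound}
\sup_{0<\ep\leq1}\ \sup_{0\leq t\leq T}\Big(\|u^\ep(t)\|_{L^2}+\|u^\ep_t(t)\|_{L^2}+PD^\ep(u^\ep(t))\Big)<\infty .
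\end{equation}

\section{The small horizon limit}\label{results}

In this section we show that, for both models and all data \eqref{data}, the limit evolution
\begin{itemize}
\item has bounded bulk and surface energy and solves the wave equation;
\item satisfies an energy inequality on every backward wave cone;
\item has no crack that outruns the elastic waves.
\end{itemize}
For $x_0\in\R^d$ and $R>0$, the backward cone over the ball $B(x_0,R)$ is
\[
\Gamma_R=\{(t,x):\ 0\leq t\leq T,\ |x-x_0|+ct<R\}.
\]

\subsection{Convergence, wave equation and energy inequality}

\begin{theorem}[Limit evolution]\label{limit}
Every sequence $\ep_k\to0$ has a subsequence along which
\[
u^{\ep_k}\to u^0\quad\text{in }C([0,T];L^p(D))\quad\text{for all }1\leq p<2,
\]
and, for every $t\in[0,T]$, $u^{\ep_k}(t)\rightharpoonup u^0(t)$ and $u^{\ep_k}_t(t)\rightharpoonup u^0_t(t)$ in $L^2(D)$. The velocity $u^0_t$ is weakly continuous in $t$, and $u^0(0)=u_0$, $u^0_t(0)=v_0$. Each $u^0(t)$ has finite energy, and
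\[
\sup_{0\leq t\leq T}LEFM(u^0(t))<\infty .
\]
If the functions $|u^{\ep_k}(t)|^2$ are equi-integrable for each $t$, the convergence also holds for $p=2$.
\end{theorem}

\begin{theorem}[Wave equation]\label{wave}
Every such limit solves $\rho u^0_{tt}=\operatorname{div}\sigma(\cE u^0)+b$ in the sense of distributions on $(0,T)\times D$. More precisely, for all $z\in C_c^\infty(D;\R^m)$ and all $t\in[0,T]$,
\begin{equation}\label{waveweak}
\rho\int(u^0_t(t)-v_0)\cdot z\,dx=\int_0^t\!\!\int\big(b\cdot z-\sigma(\cE u^0):\nabla z\big)\,dx\,d\tau .
\end{equation}
\end{theorem}

\begin{theorem}[Local energy inequality]\label{energy}
Let $\varphi$ be the indicator function of a cone $\Gamma_R$, or a nonnegative $C^2$ function on $[0,T]\times\R^d$ with $\varphi_t+c|\nabla\varphi|\leq0$. Then for every $t\in[0,T]$,
\begin{multline}\label{localenergy}
\frac\rho2\int\varphi(t)|u^0_t(t)|^2dx+LEFM(u^0(t);\varphi(t))\\
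\leq\frac\rho2\int\varphi(0)|v_0|^2dx+LEFM(u_0;\varphi(0))+\int_0^t\!\!\int\varphi\,b\cdot u^0_t\,dx\,d\tau .
\end{multline}
\end{theorem}

For $\varphi=1$ and $b\in C^1([0,T];L^2)$, an integration by parts in time puts \eqref{localenergy} in the form stated in \cite{L14}.

\subsection{Elastic cones and the speed of cracks}

Theorem \ref{energy} says that no energy enters a cone. It does not prevent a crack from entering and consuming the energy already there. The next theorem excludes this, however large the smooth stress in the cone may be. Nothing beyond \eqref{data} is assumed outside the cone.

\begin{theorem}[Convergence on elastic cones]\label{cone}
Let $U\in C^3(\Gamma_R;\R^m)$ satisfy
\[
\rho U_{tt}=\operatorname{div}\sigma(\cE U)+b\ \text{ for }x\in D,\qquad U=0\ \text{ for }x\in\partial D,
\]
with $U(0)=u_0$ and $U_t(0)=v_0$ in $D\cap B(x_0,R)$. Put $w=u^\ep-\one_DU$. For $0<R'<R$ and $0<\gamma<1$ there is a constant $C$ such that, for all small $\ep$ and all $t\in[0,T]$,
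\begin{equation}\label{rate}
\int_{\{|x-x_0|+ct<R'\}}\Big(|w|^2+|w_t|^2+\int_HF_s(\cS^\ep w)\,d\nu\Big)dx\leq C\ep^\gamma .
\end{equation}
If $B(x_0,R)\subset D$, this holds for every $\gamma<2$. In particular every limit evolution equals $\one_DU$ on $\Gamma_R$.
\end{theorem}

\begin{corollary}[Bound on the crack speed]\label{crackspeed}
Let $K$ be a closed set containing $\R^d\setminus D$. Suppose that $u_0$ and $v_0$ are $C^\infty$ on $D\setminus K$, and that $b$ is $C^\infty$ on $[0,T]\times(D\setminus K)$. Then all limit evolutions coincide and are smooth on the set $\{\operatorname{dist}(x,K)>ct\}$. In particular
\[
K_{u^0(t)}\subset\{x:\operatorname{dist}(x,K)\leq ct\}\qquad\text{for every }t\in[0,T].
\]
\end{corollary}

\begin{remark}
The speed in Theorem \ref{cone} cannot be lowered. Let $z,\bn$ attain the maximum in \eqref{speed}, and let $g$ be smooth and vanish exactly on $[-R,\infty)$. Take $b=0$, and take data that agree with the plane wave $g(\bn\cdot(x-x_0)-ct)z$ on a ball $B(x_0,2R)\subset D$. The data vanish on $B(x_0,R)$. By Theorem \ref{cone} the limit is the plane wave on $\Gamma_{2R}$, so it does not vanish on the cone $|x-x_0|+c't<R$ for any $c'<c$. We do not claim that a crack can attain the speed $c$.
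\end{remark}

\subsection{Failure of the earlier hypotheses}

Consider the antiplane model with $d=2$, and let $\bar r$ be the inflection point of $\Psi$. In \cite{L14} the neighborhood of $x$ is called unstable at time $t$ if
\[
\nu\big(\{\xi:\ |u^\ep(t,x+\ep\xi)-u^\ep(t,x)|>\bar r\sqrt s\}\big)>\sqrt\ep\,\nu(H).
\]
Let $C_{0,t}$ be the set of points where this happens for infinitely many $\ep=2^{-j}$. The hypotheses of \cite[Section 3]{L14} are that, for each $t$,
\begin{itemize}
\item[(H1)] $\sup_k\|u^{\ep_k}(t)\|_{L^\infty}<\infty$;
\item[(H2)] the jump set of $u^0(t)$ is closed;
\item[(H3)] the jump set of $u^0(t)$ equals $C_{0,t}$;
\item[(H4)] all bonds are subcritical away from the unstable neighborhoods.
\end{itemize}
Remark 3 of that section conjectures (H2)--(H4).

\begin{theorem}[Counterexamples]\label{false}
\leavevmode
\begin{itemize}
\item[(i)] Let $f$, $J$ and $\ep_k\to0$ be arbitrary, and let $v_0=0$, $b=0$. Let $t\in(0,T]$ be such that $ct$ is less than the inradius of $D$. Let $X$ be the completion of $C_c^\infty(D)$ in the norm $\|\cdot\|_{H^1}+\|\cdot\|_{L^\infty}$. Then {\rm(H1)} fails at time $t$ for a residual set of $u_0\in X$.
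\item[(ii)] Let $J$ be arbitrary and let $f$ be constant for large arguments. There is a bounded $u_0\in SBV$ of finite energy such that, with $v_0=0$ and $b=0$, both {\rm(H2)} and {\rm(H3)} fail at every time.
\item[(iii)] For the same $f$, $J$, $u_0$ and $v_0$, there is a time independent $b\in L^2(D)$ such that, for every $t>0$, $u^0(t)$ belongs neither to $BV(D)$ nor to any $L^p(D)$ with $p>2$.
\end{itemize}
\end{theorem}

Thus (H1) fails for generic continuous data without a crack. By (iii), the space $GSBV$ in Theorem \ref{limit} cannot be replaced by $SBV$, and no exponent $p>2$ is possible.

\begin{remark}\label{endpoint}
For $p=2$ the obstruction is a small fragment that carries off kinetic energy. Take $u_0=0$, $b=0$ and the $\ep$-dependent velocity $v_0=\ep^{-2}\one_A$, where $A\subset D$ has measure $\ep^4$. Then \eqref{bound} holds. By \eqref{F1} below, $|\cL^\ep u|\leq C\ep^{-3/2}$ for every $u$. Hence $\|u^\ep(t)\|_{L^2(A)}\to t$, and $u^\ep(t)$ is not compact in $L^2$ for $t>0$. So the case $p=2$ cannot follow from \eqref{bound} alone. Whether fixed data can produce such fragments remains open.
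\end{remark}

\section{Analysis and proofs}\label{proofs}

Sections \ref{chains}--\ref{stress} concern displacements at a fixed time. Theorems \ref{limit}--\ref{energy} are proved in Section \ref{passage}. Section \ref{work} contains the estimate for broken bonds, which is used in Section \ref{relative} to prove Theorem \ref{cone}. We end with the counterexamples. Constants $C$ never depend on $\ep$.

\subsection{Broken bonds and chains}\label{chains}

The function $f$ is concave with a finite limit. Hence $0\leq f'\leq\kappa$, $qf'(q)\leq f(q)$ and $f(q)\geq f(1)\min(q,1)$. It follows that
\begin{gather}
F_s'(Z)^2\leq4\kappa F_s(Z)\leq4\kappa f_\infty/s,\label{F1}\\
f(1)\min(Z^2,1/s)\leq F_s(Z)\leq\min(\kappa Z^2,f_\infty/s).\label{F2}
\end{gather}
Since $F_s''(Z)=\Psi''(\sqrt sZ)$, we also have $F_s''(0)=2\kappa$ and
\begin{equation}\label{F3}
|F_s''|\leq C,\qquad |F_s'''(Z)|\leq C_L\sqrt s\quad\text{if }\sqrt s|Z|\leq L .
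\end{equation}

Given $u\in L^2_0(D)$, define the set of \emph{broken bonds} and the strain of the unbroken bonds by
\[
\cB=\{(x,\xi):\ s|\cS^\ep u|^2>1\},\qquad g=(1-\one_\cB)\,\cS^\ep u .
\]
From \eqref{F1}--\eqref{F3} we get the pointwise bounds
\begin{equation}\label{split}
\begin{gathered}
\one_\cB\leq CsF_s(\cS^\ep u),\qquad g^2\leq CF_s(\cS^\ep u),\\
|F_s'(\cS^\ep u)-2\kappa g|\leq C\sqrt s\,F_s(\cS^\ep u).
\end{gathered}
\end{equation}
The average of a function $\psi$ along a chain of $n$ bonds is
\[
A_n\psi(x,\xi)=\frac1n\sum_{j=0}^{n-1}\psi(x+j\ep\xi,\xi).
\]
For each $\xi$ this is a contraction on every $L^p(dx)$. Let $\cB_n=\{A_n\one_\cB>0\}$ be the set of chains that contain a broken bond. The sum $A_n\cS^\ep u$ telescopes to $\cS^{n\ep}u$, and $\one_{\cB_n}\leq nA_n\one_\cB$. Therefore
\begin{equation}\label{chain}
\cS^{n\ep}u=A_ng\ \text{ outside }\cB_n,\qquad \iint\one_{\cB_n}\dd\leq Cn\ep\,PD^\ep(u).
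\end{equation}

For a function $\varphi$ on $\R^d$ we write
\[
\bar\varphi(x,\xi)=\frac{\varphi(x)+\varphi(x+\ep\xi)}2,\qquad
\partial^\ep\varphi(x,\xi)=\frac{\varphi(x+\ep\xi)-\varphi(x)}s .
\]
The weighted energies are
\[
PD^\ep(u;\varphi)=\iint\bar\varphi\,F_s(\cS^\ep u)\dd,\qquad
E^\ep(u,v;\varphi)=\frac\rho2\int\varphi|v|^2dx+PD^\ep(u;\varphi).
\]

\subsection{Upper and lower bounds for the strain energy}

For a unit vector $e$ and $y\in e^\perp$, let $u^e_y(\tau)=a\cdot u(y+\tau e)$. Put $\cS^0u=a\cdot(\cE u)e$. A function on $\R$ is \emph{piecewise $H^1$} if it belongs to $H^1$ of the complement of a finite set. We use the following known facts about $u\in L^2_0(D)$.
\begin{itemize}
\item[(S1)] Let $u$ have finite energy. For a.e.\ $e$ and a.e.\ $y$, the slice $u^e_y$ is piecewise $H^1$ with derivative $\cS^0u$, and it jumps exactly where $y+\tau e\in K_u$. The set $K_u$ is countably rectifiable.
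\item[(S2)] Suppose that, for a.e.\ $e$, almost all slices are piecewise $H^1$ and $\int_{e^\perp}\big(\|(u^e_y)'\|_{L^2}^2+\#K_{u^e_y}\big)dy<\infty$. Then $u$ has finite energy.
\item[(S3)] If $u$ has finite energy, then for a.e.\ $x$ we have $\cS^hu(x,\cdot)\to\cS^0u(x,\cdot)$ in measure on $H$ as $h\to0$.
\end{itemize}
For the antiplane model see \cite[Sections 3.11 and 4.5]{AFP}. For the vector model, (S1) and (S3) are in \cite[Sections 6, 8 and 9]{DM}, and (S2) follows from \cite[Proposition 2]{CC}. That proposition needs the bound only in the directions $e_i$ and $e_i+e_j$ of one orthonormal basis, and almost every basis will do.

\begin{lemma}\label{gamma}
Let $\varphi\geq0$ be continuous on $\R^d$.
\begin{itemize}
\item[(i)] If $u$ has finite energy, then $PD^\ep(u)\leq LEFM(u)$ and
\[
\limsup_{\ep\to0}PD^\ep(u;\varphi)\leq LEFM(u;\varphi).
\]
\item[(ii)] Let $\ep_k\to0$ and $u_k,u\in L^2_0(D)$, with $u_k\to u$ in $L^1$ and $\sup_kPD^{\ep_k}(u_k)<\infty$. Then $u$ has finite energy and
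\[
LEFM(u;\varphi)\leq\liminf_{k}PD^{\ep_k}(u_k;\varphi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We follow the slicing method of \cite{Gob,GM}, with a discrete argument as in \cite{Cha}. For compactly supported $v$ on $\R$ put
\[
I_s(v)=\int\frac{\varphi(\tau)+\varphi(\tau+s)}2\,F_s\Big(\frac{v(\tau+s)-v(\tau)}s\Big)d\tau,
\]
where $\varphi$ is restricted to the line under consideration. If $v$ is piecewise $H^1$, let $m_v$ be the measure $\kappa|v'|^2d\tau$ plus a mass $f_\infty$ at each jump, and put $I_0(v)=\int\varphi\,dm_v$. Fubini's theorem, (S1) and the area formula give
\begin{equation}\label{slices}
\begin{aligned}
PD^\ep(u;\varphi)&=\int_H\int_{e^\perp}I_s(u^e_y)\,dy\,d\nu,\\
LEFM(u;\varphi)&=\int_H\int_{e^\perp}I_0(u^e_y)\,dy\,d\nu ,
\end{aligned}
\end{equation}
the second identity for $u$ of finite energy.

(i) By \eqref{F2} and Jensen's inequality, the value of $F_s$ in $I_s(v)$ is at most $s^{-1}m_v((\tau,\tau+s))$ for a.e.\ $\tau$. Integrate in $\tau$, and use \eqref{slices} and the uniform continuity of $\varphi$ on bounded sets.

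(ii) Adding a small constant to $\varphi$, we may assume $\inf\varphi>0$. Let $s_k\to0$, and let $v_k\to v$ in $L^1(\R)$ with supports in a fixed bounded interval. We claim that if $\liminf I_{s_k}(v_k)$ is finite, then $v$ is piecewise $H^1$ and
\begin{equation}\label{oned}
I_0(v)\leq\liminf_kI_{s_k}(v_k).
\end{equation}

Pass to a subsequence that attains the lower limit. For $\theta\in(0,1)$, sample $v_k$ on the grid $(\mathbb Z+\theta)s_k$. Let $\eta_j$ be the increments, $\bar\varphi_j$ the endpoint averages of $\varphi$, and $v_k^\theta$ the step function that takes the left endpoint value on each grid interval. The mean over $\theta$ of $\sum_j\bar\varphi_jf(\eta_j^2/s_k)$ is $I_{s_k}(v_k)$. The mean of $\|v_k^\theta-v\|_{L^1}$ is $s_k^{-1}\int_0^{s_k}\|v_k(\cdot-h)-v\|_{L^1}dh$, which tends to zero. So we can choose $\theta_k$ with
\[
v_k^{\theta_k}\to v\ \text{ in }L^1,\qquad\sum_j\bar\varphi_jf(\eta_j^2/s_k)\leq I_{s_k}(v_k)+o(1).
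\]

Fix $\delta>0$, and call a grid interval cut if $\eta_j^2>\delta s_k$. The number of cut intervals is bounded, so along a subsequence they converge to a finite set. On the other intervals replace $v_k^{\theta_k}$ by the affine interpolant. This changes it by at most $\sqrt{\delta s_k}$, and on those intervals $f(\eta_j^2/s_k)\geq\delta^{-1}f(\delta)\,\eta_j^2/s_k$. By weak lower semicontinuity, $v$ is piecewise $H^1$ and the uncut intervals contribute at least $\delta^{-1}f(\delta)\int\varphi|v'|^2$ in the limit.

Suppose $v$ jumps at $\tau$. The largest $|\eta_j|$ over the cut intervals converging to $\tau$ stays away from zero, since otherwise $v$ would be $H^1$ near $\tau$. These intervals therefore contribute at least $f_\infty\varphi(\tau)$. Letting $\delta\to0$ proves \eqref{oned}.

Now take a subsequence that attains the lower limit in (ii) and satisfies $\sum_k\|u_k-u\|_{L^1}<\infty$. For each $e$, almost all slices converge in $L^1$. By \eqref{oned} and Fatou's lemma,
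\[
\int_H\int_{e^\perp}I_0(u^e_y)\,dy\,d\nu\leq\liminf_kPD^{\ep_k}(u_k;\varphi).
\]
The measure $\nu$ is rotation invariant, so (S2) applies. Then \eqref{slices} completes the proof.
\end{proof}

\subsection{Compactness and convergence of the stress}\label{stress}

Part (i) of the next lemma takes the place of (H1), and part (ii) takes the place of (H2)--(H4).

\begin{lemma}\label{compact}
Let $\ep_k\to0$ and $u_k\in L^2_0(D)$, with $\|u_k\|_{L^2}+PD^{\ep_k}(u_k)\leq C$.
\begin{itemize}
\item[(i)] The sequence $u_k$ is relatively compact in $L^p$ for $1\leq p<2$.
\item[(ii)] If $u_k\to u$ in $L^1$, then $F_s'(\cS^{\ep_k}u_k)\rightharpoonup2\kappa\,\cS^0u$ in $L^2(d\nu\,dx)$, where $s=\ep_k|\xi|$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<h<1$. Put $n_k=\lceil h/\ep_k\rceil$ and $h_k=n_k\ep_k$, so that $h_k\to h$. Let $g_k$ be the strain of the unbroken bonds of $u_k$, and let $\chi_k$ be the indicator of the corresponding set $\cB_{n_k}$. All functions below are supported in a fixed bounded set. By \eqref{split} and \eqref{chain}, for large $k$,
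\begin{equation}\label{key}
\|g_k\|_{L^2}\leq C,\quad\|\chi_k\|_{L^1}\leq Ch,\quad(1-\chi_k)\cS^{h_k}u_k=(1-\chi_k)A_{n_k}g_k .
\end{equation}
Here and below $C$ is independent of $h$.

(i) Use the Cauchy--Schwarz inequality where $\chi_k=1$, and the identity in \eqref{key} elsewhere. This gives
\begin{equation}\label{transl}
\iint\big|a\cdot(u_k(x+h_k\xi)-u_k(x))\big|\dd\leq C\sqrt h\,\|u_k\|_{L^2}+h_k\|g_k\|_{L^1}\leq C\sqrt h .
\end{equation}
In both models $\int_Ha\otimes a\,d\nu=m^{-1}\nu(H)I$. Define
\[
T_hu(x)=\frac m{\nu(H)}\int_Ha\,\big(a\cdot u(x+h\xi)\big)\,d\nu .
\]
Then \eqref{transl} implies $\|T_{h_k}u_k-u_k\|_{L^1}\leq C\sqrt h$. The operator $T_h$ is a convolution with a compactly supported integrable kernel, and this kernel depends continuously on $h>0$ in $L^1$. So $T_{h_k}u_k-T_hu_k\to0$ in $L^1$, and $\{T_hu_k\}$ is relatively compact in $L^1$. Since $h$ is arbitrary, $\{u_k\}$ is totally bounded in $L^1$. Interpolation with the $L^2$ bound proves (i).

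(ii) The limit $u$ has finite energy by Lemma \ref{gamma}. The forces $F_s'(\cS^{\ep_k}u_k)$ are bounded in $L^2$ by \eqref{F1}. By \eqref{split} they differ from $2\kappa g_k$ by $O(\sqrt{\ep_k})$ in $L^1$. So it is enough to show that every weak $L^2$ limit $g$ of a subsequence of $g_k$ equals $\cS^0u$.

By \eqref{key},
\[
\|(1-\chi_k)\cS^{h_k}u_k-A_{n_k}g_k\|_{L^1}=\|\chi_kA_{n_k}g_k\|_{L^1}\leq C\sqrt h .
\]
Let $k\to\infty$ with $h$ fixed. Along a further subsequence, $\chi_k$ converges weakly$^*$ in $L^\infty$ to some $\chi^h$ with $\|\chi^h\|_{L^1}\leq Ch$. Since $d\nu/|\xi|$ is a finite measure, $\cS^{h_k}u_k\to\cS^hu$ strongly in $L^1$. Finally,
\[
A_{n_k}g_k\rightharpoonup g^h:=\frac1h\int_0^hg(x+\tau\xi,\xi)\,d\tau\quad\text{in }L^2,
\]
because the adjoint averages of a continuous test function are uniformly convergent Riemann sums. We conclude that
\[
\|(1-\chi^h)\cS^hu-g^h\|_{L^1}\leq C\sqrt h .
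\]
As $h\to0$ we have $g^h\to g$ in $L^2$ and $\chi^h\to0$ in $L^1$. By (S3), $\cS^hu\to\cS^0u$ in measure. Hence $g=\cS^0u$.
\end{proof}

\subsection{Wave equation and energy inequality for the limit flow}\label{passage}

\begin{proof}[Proof of Theorems \ref{limit} and \ref{wave}]
By \eqref{bound}, the maps $t\mapsto u^{\ep_k}(t)\in L^2$ are uniformly Lipschitz. Lemma \ref{compact}(i) and the Arzel\`a--Ascoli theorem give a subsequence that converges in $C([0,T];L^1)$. The $L^2$ bound then gives convergence in $C([0,T];L^p)$ for $p<2$, and weak convergence in $L^2$ at each time. Under equi-integrability the convergence is strong in $L^2$ at each time, and hence uniform in time. The bound on $LEFM(u^0(t))$ follows from Lemma \ref{gamma}(ii).

Let $z\in C_c^\infty(D;\R^m)$. Then $\cS^\ep z\to\cS^0z$ uniformly, and Lemma \ref{compact}(ii) gives, at every time,
\[
\iint F_s'(\cS^{\ep_k}u^{\ep_k})\,\cS^{\ep_k}z\dd\to2\kappa\iint\cS^0u^0\,\cS^0z\dd=\int\sigma(\cE u^0):\nabla z\,dx .
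\]
The left side is bounded uniformly in $k$ and $t$, by \eqref{F1} and \eqref{bound}. Integrate \eqref{weak} over $(0,t)$. By dominated convergence, $\rho\int(u_t^{\ep_k}(t)-v_0)\cdot z\,dx$ tends to the right side of \eqref{waveweak}. Since $u_t^{\ep_k}(t)$ is bounded in $L^2$, it converges weakly for every $t$ to some $v(t)$, and $v$ is weakly continuous. Passing to the limit in $u^{\ep_k}(t)=u_0+\int_0^tu^{\ep_k}_t\,d\tau$ shows that $v=u^0_t$.
\end{proof}

The localization of the energy uses the product rule
\begin{equation}\label{product}
\cS^\ep(\varphi v)=\bar\varphi\,\cS^\ep v+(a\cdot\bar v)\,\partial^\ep\varphi
\end{equation}
and the following bound on the energy flux.

\begin{lemma}\label{flux}
Let $\varphi\in C^2(\R^d)$, and let $\omega$ be a continuous function with $\omega(y)\geq\sup_{B(y,\ep)}|\nabla^2\varphi|$. For all $w,v\in L^2_0(D)$,
\[
\Big|\iint F_s'(\cS^\ep w)(a\cdot\bar v)\,\partial^\ep\varphi\dd\Big|\leq c\,E^\ep(w,v;|\nabla\varphi|)+C\ep\,E^\ep(w,v;\omega).
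\]
\end{lemma}

\begin{proof}
The integrand is the average of $F_s'\,(a\cdot v(y))\,\partial^\ep\varphi$ over the two endpoints $y$ of the bond. We have $|\partial^\ep\varphi-e\cdot\nabla\varphi(y)|\leq\ep\omega(y)$. By \eqref{F1}, replacing $\partial^\ep\varphi$ by $e\cdot\nabla\varphi(y)$ costs at most $C\ep E^\ep(w,v;\omega)$.

Write $\nabla\varphi(y)=|\nabla\varphi(y)|\,\bn(y)$ with $|\bn|=1$. By \eqref{F1} and Young's inequality,
\[
|F_s'|\,|a\cdot v(y)|\,|e\cdot\bn(y)|\leq cF_s+\frac\kappa c\,(a\cdot v(y))^2(e\cdot\bn(y))^2 .
\]
Multiply by $|\nabla\varphi(y)|$, average over the endpoints and integrate. In the last term take $y$ as the variable of integration. By \eqref{speed}, the integral of that term in $\xi$ is at most $c\frac\rho2|\nabla\varphi(y)||v(y)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $\varphi$ be $C^2$, and take $z=\varphi u^\ep_t$ in \eqref{weak}. By \eqref{product}, Lemma \ref{flux} and \eqref{bound},
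\[
\frac d{dt}E^\ep(u^\ep,u^\ep_t;\varphi)\leq E^\ep(u^\ep,u^\ep_t;\varphi_t+c|\nabla\varphi|)+C\ep+\int\varphi\,b\cdot u^\ep_t\,dx .
\]
The first term on the right is not positive. Integrate over $(0,t)$ and let $\ep=\ep_k\to0$. Use Lemma \ref{gamma}(i) at time $0$, Lemma \ref{gamma}(ii) at time $t$, and the weak convergence of the velocities at each time. This gives \eqref{localenergy}.

For a cone, apply this to $\varphi_j=\zeta_j\big((|x-x_0|^2+j^{-2})^{1/2}+ct\big)$. Here $\zeta_j$ is smooth and nonincreasing, equals $1$ on $(-\infty,R-1/j]$ and vanishes on $[R,\infty)$. Then $\varphi_j\to\one_{\Gamma_R}$ at every point, and dominated convergence applies.
\end{proof}

\subsection{Work of a smooth stress on the broken bonds}\label{work}

The strain of a broken bond is not controlled by its energy. Its integral against a smooth stress is nevertheless small, provided we allow a large multiple of the $L^2$ norm of the displacement.

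\begin{lemma}\label{opening}
Let $\ep\leq r\leq1$, and let $\varphi>0$ be a $C^1$ function with $|\nabla\varphi|\leq\varphi/r$. Let $\psi(x,\xi)$ be $C^1$ in $x$, with $|\psi|+r|\nabla_x\psi|\leq\varphi(x)$. Let $w\in L^2_0(D)$, and let $\cB$ be its set of broken bonds. Then
\[
\Big|\iint\one_\cB\,\psi\,\cS^\ep w\dd\Big|\leq C\sqrt r\,\Big(PD^\ep(w;\varphi)+\frac1{r^2}\int\varphi|w|^2dx\Big),
\]
where $C$ depends only on $f$ and $\nu(H)$.
\end{lemma}

\begin{proof}
Fix $\xi\neq0$ and put $n=\lceil r/s\rceil$, so that $r\leq ns\leq2r$. Write
\[
Z=\cS^\ep w,\quad g=(1-\one_\cB)Z,\quad I=\int\bar\varphi F_s(Z)\,dx,\quad\|v\|_\varphi^2=\int\varphi|v|^2dx .
\]
The weight $\varphi$ changes by a factor at most $\exp(2)$ over a distance $2r$. So $A_n$, and translations by at most $2r$, are bounded for $\|\cdot\|_\varphi$ by an absolute constant. By \eqref{split},
\begin{equation}\label{o1}
\|g\|_\varphi^2\leq CI,\qquad\int\varphi\,\one_{\cB_n}dx\leq Cn\int\varphi\,\one_\cB\,dx\leq CrI .
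\end{equation}
Averaging preserves integrals, and $A_n(\one_\cB\psi Z)$ vanishes outside $\cB_n$. Hence
\begin{equation}\label{o2}
\int\one_\cB\,\psi Z\,dx=\int\one_{\cB_n}\big(A_n(\psi Z)-A_n(\psi g)\big)\,dx .
\end{equation}

Let $\psi_j$ and $w_j$ be the values of $\psi$ and $a\cdot w$ at $x+j\ep\xi$. Summation by parts gives
\[
ns\,A_n(\psi Z)=\psi_{n-1}w_n-\psi_0w_0-\sum_{j=1}^{n-1}(\psi_j-\psi_{j-1})w_j .
\]
Here $|\psi_j|\leq C\varphi(x)$ and $|\psi_j-\psi_{j-1}|\leq C\varphi(x)s/r\leq C\varphi(x)/n$. Therefore
\[
|A_n(\psi Z)|\leq\frac{C\varphi}r\big(|w_0|+|w_n|+A_n|w|\big),\qquad|A_n(\psi g)|\leq C\varphi\,A_n|g| .
\]
By the Cauchy--Schwarz inequality and \eqref{o1}, the absolute value of \eqref{o2} is at most
\[
C\sqrt{rI}\,\big(r^{-1}\|w\|_\varphi+\sqrt I\big)\leq C\sqrt r\,\big(I+r^{-2}\|w\|_\varphi^2\big).
\]
Integration in $\xi$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{cone} and Corollary \ref{crackspeed}}\label{relative}

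We use a weight that decays at a rate $\lambda$ outside the cone. Lemma \ref{flux} cancels the terms of order $\lambda$ in the derivative of the relative energy. Lemma \ref{opening} shows that the remaining growth rate is $O(\lambda^{5/6})$, so the decay of the weight prevails. In this section constants may depend on $U$, $R$, $R'$, $T$ and the data, but not on $\ep$ or $\lambda$.

\subsubsection*{Step 1. The equation for the difference}

Put $\delta=(R-R')/4$. Multiply $U$ by a smooth cutoff that equals $1$ on $\Gamma_{R'+3\delta}$ and has compact support in $\Gamma_R$. Now $U$ is $C^3$ on $[0,T]\times\R^d$, has compact support and vanishes on $\partial D$. So $\one_DU$ and $\one_DU_t$ are Lipschitz. Set
\[
w=u^\ep-\one_DU,\qquad Z=\cS^\ep w,\qquad P=\cS^\ep U,\qquad Q=\cS^\ep(\one_DU).
\]
The functions $P$, $P_t$, $\nabla_xP$, $\nabla_xP_t$, $Q$ and $Q_t$ are bounded uniformly in $\ep$.

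By Taylor's formula, $(P(x,\xi)-P(x-\ep\xi,\xi))/s=a\cdot\partial_e^2U(x)+O(s)$. Since $\Psi$ is smooth and even, $F_s''=2\kappa+O(s)$ on bounded sets. Hence, uniformly in $(t,x)$,
\[
\cL^\ep U=2\kappa\int_Ha\,(a\cdot\partial_e^2U)\,d\nu+O(\ep)=\operatorname{div}\sigma(\cE U)+O(\ep).
\]
The residual $\beta=\one_D(b-\rho U_{tt}+\cL^\ep U)$ therefore satisfies
\begin{equation}\label{residual}
|\beta|\leq C\ep\ \text{ on }\Gamma_{R'+3\delta},\qquad\|\beta(t)\|_{L^2}\leq C+\|b(t)\|_{L^2}.
\end{equation}
Put $N=F_s'(Q+Z)-F_s'(P)$. From \eqref{weak} we obtain
\begin{equation}\label{weq}
\rho\int w_{tt}\cdot z\,dx+\iint N\,\cS^\ep z\dd=\int\beta\cdot z\,dx,\qquad z\in L^2_0(D).
\end{equation}

\subsubsection*{Step 2. The relative energy of a bond}

Define
\begin{align*}
G&=F_s(Q+Z)-F_s(Q)-F_s'(P)Z,\\
V&=\big(F_s'(Q+Z)-F_s'(Q)\big)Q_t-F_s''(P)P_tZ ,
\end{align*}
so that $G_t=NZ_t+V$. On bonds with no endpoint in $D$, the functions $Z$, $G$, $V$ and $\bar w_t$ vanish. Such bonds contribute nothing below, and we discard them. Let $\Lambda$ be the set of bonds with exactly one endpoint in $D$. On all other remaining bonds $P=Q$.

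Let $\cB=\{sZ^2>1\}$ and $\Theta=\sqrt{\ep F_s(Z)}+\one_\Lambda$. We claim that
\begin{equation}\label{pointwise}
\begin{aligned}
|G-F_s(Z)+\one_\cB F_s'(P)Z|&\leq C\Theta\sqrt{F_s(Z)},\\
|V+\one_\cB F_s''(P)P_tZ|&\leq C\Theta\sqrt{F_s(Z)},\\
|N-F_s'(Z)|&\leq C\Theta .
\end{aligned}
\end{equation}
On $\cB$, the first two left sides are $|F_s(Q+Z)-F_s(Z)-F_s(Q)|$ and $|F_s'(Q+Z)-F_s'(Q)||Q_t|$. They are $O(s^{-1/2})$ by \eqref{F1}. The third is $O(1)$ because $F_s''$ is bounded. Since $F_s(Z)\geq f(1)/s$ on $\cB$, the claim holds there.

Outside $\cB$ we have $Z^2\leq CF_s(Z)$. Replacing $P,P_t$ by $Q,Q_t$ changes $G$ and $V$ by at most $C\one_\Lambda|Z|$, and changes $N$ by at most $C\one_\Lambda$. After this replacement,
\[
G-F_s(Z)=\int_0^Qk(p)\,dp,\qquad V=k(Q)Q_t,
\]
where $k(p)=F_s'(p+Z)-F_s'(p)-F_s''(p)Z$, and
\[
N-F_s'(Z)=\int_0^Q\big(F_s''(p+Z)-F_s''(p)\big)\,dp .
\]
By \eqref{F3}, $|k(p)|\leq C\sqrt sZ^2$ and the last integrand is $O(\sqrt s|Z|)$. This proves \eqref{pointwise}.

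\subsubsection*{Step 3. The weight}

Let $\lambda=(2/\delta)\log(1/\ep)$. Take $\ep$ so small that $\lambda\geq1$, $\ep\lambda^2\leq1$ and $\ep<\delta$. Put
\[
\varphi(t,x)=\theta\Big(\lambda\big(\sqrt{|x-x_0|^2+\delta^2}+ct-R'-\delta\big)\Big),\qquad\theta(\tau)=\frac1{1+\exp\tau}.
\]
Since $\theta'<0$ and $|\theta'|,|\theta''|\leq\theta$, we have
\begin{equation}\label{weight}
\begin{gathered}
\varphi_t+c|\nabla\varphi|\leq0,\qquad|\nabla\varphi|\leq\lambda\varphi,\qquad|\varphi_t|\leq c\lambda\varphi,\\
|\nabla^2\varphi|+|\nabla\varphi_t|\leq C\lambda^2\varphi .
\end{gathered}
\end{equation}
In particular the values of $\varphi$ along a bond are comparable. Moreover,
\begin{equation}\label{size}
\varphi\geq\tfrac12\ \text{ on }\Gamma_{R'},\qquad\varphi\leq\ep^2\ \text{ outside }\Gamma_{R'+2\delta}.
\end{equation}

Let $\ell=\sup_t\iint\one_\Lambda\bar\varphi\dd$. Each bond of $\Lambda$ meets $\partial D$, which is Lipschitz, so $\ell\leq C\ep$. If $B(x_0,R)\subset D$, then $\ell\leq C\ep^3$ by \eqref{size}.

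\subsubsection*{Step 4. Coercivity}

Write $E=E^\ep(w,w_t;\varphi)$ and $M=\int\varphi|w|^2dx$, and define
\[
\mathcal X=E+\lambda^{5/3}M+\lambda^2\ell,\qquad
\mathcal Y=\mathcal X+\iint\bar\varphi\,\big(G-F_s(Z)\big)\dd .
\]
We have $\iint\bar\varphi\,\Theta^2\dd\leq2(\ep E+\ell)\leq2\lambda^{-2}\mathcal X$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\iint\bar\varphi\,\Theta\,\big(\sqrt{F_s(Z)}+|\bar w_t|\big)\dd\leq C\lambda^{-1}\mathcal X .
\end{equation}

Let $\psi$ be any of the three functions
\[
\bar\varphi F_s'(P),\qquad\lambda^{-1}\bar\varphi_tF_s'(P),\qquad\bar\varphi F_s''(P)P_t .
\]
By \eqref{F3}, \eqref{weight} and the bounds on $P$ from Step 1, $|\psi|+\lambda^{-1}|\nabla_x\psi|\leq C\varphi$. Lemma \ref{opening} with $r=1/\lambda$ gives
\begin{equation}\label{crack}
\Big|\iint\one_\cB\,\psi Z\dd\Big|\leq C\big(\lambda^{-1/2}E+\lambda^{3/2}M\big)\leq C\lambda^{-1/6}\mathcal X .
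\end{equation}
From \eqref{pointwise}, \eqref{small} and \eqref{crack} we get $|\mathcal Y-\mathcal X|\leq C\lambda^{-1/6}\mathcal X$. Thus, for small $\ep$,
\begin{equation}\label{coercive}
\tfrac12\mathcal X\leq\mathcal Y\leq2\mathcal X .
\end{equation}

\subsubsection*{Step 5. The growth rate}

Take $z=\varphi w_t$ in \eqref{weq} and use \eqref{product}. For a.e.\ $t$,
\begin{multline*}
\mathcal Y'=\frac\rho2\int\varphi_t|w_t|^2dx+\iint\big(\bar\varphi_tG+\bar\varphi V-N(a\cdot\bar w_t)\,\partial^\ep\varphi\big)\dd\\
+\int\varphi\,\beta\cdot w_t\,dx+\lambda^{5/3}M' .
\end{multline*}
In the double integral replace $G$, $V$ and $N$ by $F_s(Z)$, $0$ and $F_s'(Z)$. We have $|\bar\varphi_t|+|\partial^\ep\varphi|\leq C\lambda\bar\varphi$. So, by \eqref{pointwise}, \eqref{small} and \eqref{crack}, the error is at most $C\mathcal X+C\lambda^{5/6}\mathcal X$. After this replacement, Lemma \ref{flux} with $\omega=C\lambda^2\varphi$ bounds the first line by
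\[
E^\ep(w,w_t;\varphi_t+c|\nabla\varphi|)+C\ep\lambda^2E\leq C\mathcal X .
\]
Since $\varphi_t\leq0$, we have $\lambda^{5/3}M'\leq C\lambda^{5/3}\sqrt{ME}\leq C\lambda^{5/6}\mathcal X$. By \eqref{residual} and \eqref{size}, $\|\sqrt\varphi\,\beta\|_{L^2}\leq C\ep(1+\|b(t)\|_{L^2})$. Together with \eqref{coercive}, these estimates give
\begin{equation}\label{gronwall}
\mathcal Y'\leq C\lambda^{5/6}\mathcal Y+C\ep\,(1+\|b(t)\|_{L^2})\sqrt{\mathcal Y}.
\end{equation}

At $t=0$, both $w$ and $w_t$ vanish on $B(x_0,R'+3\delta)$. So only points where $\varphi\leq\ep^2$ contribute to $E$ and $M$. The function $w(0)$ has finite energy and does not depend on $\ep$, so $PD^\ep(w(0))\leq C$ by Lemma \ref{gamma}(i). Hence $\mathcal X(0)\leq C\lambda^2(\ep^2+\ell)$. Gronwall's inequality applied to \eqref{gronwall} yields
\[
\sup_{0\leq t\leq T}\mathcal X(t)\leq C\lambda^2\exp(C\lambda^{5/6})\,(\ep^2+\ell).
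\]
As $\lambda=(2/\delta)\log(1/\ep)$, the factor $\lambda^2\exp(C\lambda^{5/6})$ is $O(\ep^{-\eta})$ for every $\eta>0$. Now \eqref{rate} follows from \eqref{size} and the two bounds on $\ell$. This proves Theorem \ref{cone}.\qed

\begin{proof}[Proof of Corollary \ref{crackspeed}]
Let $ct_0<R<\operatorname{dist}(x_0,K)$. Multiply $u_0$, $v_0$ and $b$ by a function in $C_c^\infty(D\setminus K)$ that equals $1$ on $B(x_0,R)$. With these data, the constant coefficient system $\rho U_{tt}=\operatorname{div}\sigma(\cE U)+b$ has a smooth solution on $[0,T]\times\R^d$, given by the Fourier transform. By Theorem \ref{cone}, every limit evolution equals $U$ on $\Gamma_R$. This is a relative neighborhood of $(t_0,x_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{false}}

(i) Let $X_L$ be the set of $u_0\in X$ with $\sup_k\|u^{\ep_k}(t)\|_{L^\infty}\leq L$. It is closed, because each $u^{\ep_k}(t)\in L^2$ depends continuously on $u_0$. We must show that $X_L$ has empty interior. Suppose that it contains a ball. We may take the center of the ball in $C_c^\infty(D)$.

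Choose $B(x_0,R)\subset D$ with $R>\tau:=ct$. For $u_0\in C_c^\infty(D)$, let $U$ solve $U_{tt}=c^2\Delta U$ in the plane with data $(u_0,0)$. If $u_0$ lies in the ball, Theorem \ref{cone} gives $|U(t,x_0)|\leq L$. By linearity,
\[
|U(t,x_0)|\leq C\|u_0\|_X\qquad\text{for all }u_0\in C_c^\infty(D).
\]
Take $u_0=g(|x-x_0|)$ with $g\in C_c^\infty((\tau/2,R))$. Then $\|u_0\|_X\leq C\|g'\|_{L^2}$, and Poisson's formula gives
\[
U(t,x_0)=\tau\int_{\tau/2}^\tau\frac{g'(r)}{\sqrt{\tau^2-r^2}}\,dr .
\]
Any function in $C_c^\infty((\tau/2,\tau))$ is the restriction of such a $g'$ with comparable $L^2$ norm. So $(\tau^2-r^2)^{-1/2}$ would be square integrable on $(\tau/2,\tau)$, which is false.

\medskip
(ii) and (iii). Let $f$ be constant on $[q_*,\infty)$, and assume $0\in D$. Choose a Lebesgue point $\xi_0$ of $J(|\cdot|)$ with $0<|\xi_0|<1$ and $J(|\xi_0|)>0$. For $i\geq i_0$ put
\[
d_i=4^{-i},\qquad r_i=d_i^{9/8},\qquad B_i=B(d_i\xi_0,r_i),\qquad\alpha_i=2-\sqrt{8q_*d_i}.
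\]
For large $i_0$ the closed discs are disjoint, $B_i\subset B(0,d_i)\subset D$, and $\alpha_i\geq1$. Let
\[
u_0=\sum_i\alpha_i\one_{B_i},\qquad b=\sum_ih_i\one_{B_i},\qquad u(t)=u_0+\frac{t^2}{2\rho}\,b,
\]
where $h_i=0$ in case (ii) and $h_i=1/(ir_i)$ in case (iii). Since $\sum r_i<\infty$, the function $u_0$ is a bounded $SBV$ function of finite energy. Also $b\in L^2$, and $h_i$ is nondecreasing.

Let $\ep<1/q_*$, and let $\eta$ be the increment of $u(t)$ along a bond. If the bond joins $B_i$ to $B_j$ with $j>i$, then $s\leq2d_i$ and $\eta^2\geq2q_*d_i$. If it joins a disc to the complement of all the discs, then $|\eta|\geq1$. In both cases $\eta^2/s\geq q_*$. On all other bonds $\eta=0$. So every bond force vanishes, and $u^\ep=u^0=u$.

In case (ii) the jump set is $\bigcup_i\partial B_i$ at all times. The discs have density zero at the origin, so $u(t)$ is approximately continuous there with value $0$. The origin lies in the closure of the jump set, and (H2) fails. For the dyadic horizon $\ep=d_i$ with $i$ large, every bond from the origin to $B_i$ is supercritical. By the choice of $\xi_0$, these bonds have $\nu$-measure at least $C^{-1}(r_i/d_i)^2=C^{-1}\ep^{1/4}$. This exceeds $\sqrt\ep\,\nu(H)$ for large $i$. Hence $0\in C_{0,t}$, and (H3) fails.

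In case (iii) we have $\sum r_ih_i=\infty$, and $\sum r_i^2h_i^p=\infty$ for $p>2$. So for $t>0$ the function $u(t)$ is neither in $BV(D)$ nor in $L^p(D)$.\qed

\end{document}
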